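\documentclass[reqno]{amsart}
\usepackage[letterpaper, hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbT}{\mathbb T}
\renewcommand{\L}{\mathfrak L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\iu}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\sP}{\mathsf P}
\newcommand{\sU}{\mathsf U}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sL}{\mathsf L}

\title[A Short Proof of the Mobility Edge]{A Short Proof of the Mobility Edge for the Anderson Model on Random Regular Graphs}
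\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu and Lopatto that the Anderson model with Gaussian disorder on a random regular graph of large fixed degree has a sharp mobility edge. The passage from the Bethe lattice to the finite graph is reduced to a law of large numbers and a reverse H\"older inequality. We also prove the required statement about the Bethe lattice, which was previously imported from work of Aggarwal and Lopatto. There the phase is decided by one scalar function of the energy, which is close in Lipschitz norm to a multiple of the Gaussian density.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A random potential can trap a quantum particle that would otherwise spread through a graph \cite{And58}. On sufficiently connected graphs, trapped and extended states are expected to occupy different energy ranges, which meet at points called \emph{mobility edges}.

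For the infinite regular tree, or Bethe lattice, Abou-Chacra, Anderson, and Thouless \cite{AAT73} predicted the location of these points from a linear integral equation. Localization at extreme energies was proved in \cite{AM93}, and delocalization at weak disorder in \cite{Kle98}; see \cite{DS25,JL26} for recent work on the latter regime. Aizenman and Warzel \cite{AW13} found nearly complementary criteria for the two phases, and Bapst \cite{Bap14} evaluated them as the degree tends to infinity. Aggarwal and Lopatto \cite{AL25} then proved that the transition is sharp at large fixed degree, for a broad class of unbounded potentials.

Liu and Lopatto \cite{LL26} deduced a mobility edge for random regular graphs with Gaussian disorder. Their proof has two parts. The first is a description of the resolvent on the tree, quoted from the proof in \cite{AL25}. The second carries this description to the finite graph, using Gaussian and martingale concentration, a Combes--Thomas estimate, and a bootstrap for tail probabilities. In this article we give shorter arguments for both parts. No result of \cite{AL25} or \cite{LL26} is assumed.

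\subsection{Main Result}
Let $A_N$ be the adjacency matrix of a uniformly random simple $d$-regular graph on $\{1,\dots,N\}$, where $Nd$ is even and $N>d$. Let $V_N$ be an independent diagonal matrix with i.i.d.\ standard Gaussian entries. For $t>0$, put
\[
W_N=-tA_N+V_N,
\]
and let $u_1,\dots,u_N$ be orthonormal eigenvectors of $W_N$ with eigenvalues $\lambda_1,\dots,\lambda_N$. The following notions are those of \cite{LL26}, where they are adapted from \cite{BG13}.

\begin{definition}
For a compact interval $I$, let $\Lambda_I=\{k:\lambda_k\in I\}$ and
\[
P_I(j)=\frac{N}{|\Lambda_I|}\sum_{k\in\Lambda_I}u_k(j)^2,\qquad Q_I=\frac1N\sum_{j=1}^NP_I(j)^2,
\]
with $P_I(j)=0$ if $\Lambda_I$ is empty. Given $E\in\R$, write $I(\eta)=[E-\eta,E+\eta]$. \emph{Delocalization holds at $E$} if there is $C>1$ such that $\lim_{N\to\infty}\P(Q_{I(\eta)}\le C)=1$ for all sufficiently small $\eta>0$. \emph{Localization holds at $E$} if, for each $D>0$, we have $\lim_{N\to\infty}\P(Q_{I(\eta)}\ge D)=1$ for all sufficiently small $\eta>0$.
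\end{definition}

Our goal is the main theorem of \cite{LL26}.

\begin{theorem}\label{t:main}
Given $\L>0$, there is $d_0(\L)$ with the following property. Suppose that $d\ge d_0$ and
\begin{equation}\label{e:param}
\sqrt{\frac\pi8}+\frac1\L<g<\L,\qquad t=\frac{g}{d\ln d},\qquad \mathfrak E=\sqrt{2\ln\Big(\frac{4g}{\sqrt{2\pi}}\Big)}.
\end{equation}
Then there is $\mathfrak M=\mathfrak M(d,g)>0$ with $|\mathfrak M-\mathfrak E|<\L^{-1}$ such that delocalization holds for $W_N$ at every $E$ with $|E|<\mathfrak M$, and localization holds at every $E$ with $|E|>\mathfrak M$.
\end{theorem}

\subsection{Proof Ideas}
Section~\ref{s:criteria} takes the place of the whole transfer argument of \cite{LL26}. Since $N\to\infty$ before $\eta\to0$, no rates are needed. Local convergence, in the spirit of \cite{BL10}, shows that $Q_I$ tends to $\E[\mu(I)^2]/\E[\mu(I)]^2$, where $\mu$ is the spectral measure at the root of the tree. As in \cite{LL26}, we control this ratio through the density of states and a negative moment of the imaginary part of the resolvent. Such moments were bounded in \cite{AW12,LL26} by iterating inequalities for distribution functions. We start from the same tree recursion, but observe that it gives a reverse H\"older inequality, from which the bound follows in a few lines.

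Sections~\ref{s:operator} and \ref{s:phases} prove the statement about the tree, and can be skipped by a reader who prefers to quote it as \cite{LL26} does. They use the transfer operator of \cite{AAT73}, whose large-degree asymptotics were established in \cite{Bap14,AL25}. Three observations shorten the analysis.
\begin{enumerate}
\item On $L^2(\R)$, the operator is a positive rank-one operator plus a small positive remainder. Its growth is therefore governed by a scalar $F(E)$, and the monotonicity needed for a sharp edge can be read off from a geometric series.
\item By the Poisson formula, replacing the complex self-energies along a path by their real Cauchy projections can only increase the expected modulus of the Green function. This gives localization when $F(E)<1$, without the continuity argument of \cite{AL25}.
\item When $F(E)>1$, a reflection symmetry produces many paths of one fixed length that amplify the imaginary part of the resolvent. The Bonferroni inequality then gives delocalization, without the criterion of \cite{AW13}.
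\end{enumerate}
Several tools here are borrowed. The splitting in (1) is Nummelin's \cite{Num84}. Cauchy projections appear in \cite{MD94,DS25}, and the integral equation we use to control them is of the type in \cite{AK92,Kle98}. The symmetry in (3) is a form of the one in \cite{AAT73,MF91}, and the path count is modeled on \cite{Big77,AW13}. We treat only Gaussian disorder and do not discuss spectral type, so we do not recover the full result of \cite{AL25}.

\section{Proof Outline}

\subsection{Notations and Conventions}
Let $K=d-1$, let $\bbH$ be the open upper half-plane, and write $z=E+\iu\eta$. The standard Gaussian density is denoted by $\rho$. Let $\bbT$ be the $d$-regular tree and $\bbT^+$ the tree in which every vertex has $K$ children, each with a root $o$. On both trees we consider $H=-tA+V$, where $A$ is the adjacency operator and the potentials $V_v$ are i.i.d.\ with density $\rho$.

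On $\bbT$, let $\mu$ be the spectral measure of $H$ at $\delta_o$, and let $R=R(z)$ be its Stieltjes transform. On $\bbT^+$, let $H_v$ be the restriction of $H$ to $v$ and its descendants. For $z\in\bbH$, set
\[
\Gamma_v=\langle\delta_v,(H_v-z)^{-1}\delta_v\rangle,\qquad x_v=t^2\Gamma_v,\qquad w_v=-1/\Gamma_v .
\]
These lie in $\bbH$. We drop the subscript when $v=o$, write $Y=\Im\Gamma$, and use superscripts $(j)$ for independent copies.

Let $\psi=(H-z)^{-1}\delta_o$. Restricting the equation $(H-z)\psi=\delta_o$ to the subtree at a child $u$ of $v$ gives $\psi(u)=t\Gamma_u\psi(v)$. Evaluating the equation at the root then gives the usual recursions
\begin{equation}\label{e:rec}
w_v=z-V_v+\sum_{u\text{ child of }v}x_u,\qquad\quad R=\frac1{V_o-w_*},\quad w_*=z+\sum_{j=1}^dx^{(j)},
\end{equation}
where $w_*$ is independent of $V_o$. For $s\in(0,1)$ we have $\sup_{a\in\C}\E|V_o-a|^{-s}<\infty$. Applying this to $\Gamma$ and $R$, and then using the subadditivity of $|\cdot|^s$, we find
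\begin{equation}\label{e:mom}
\E\big[|\Gamma|^s+|R|^s+|w|^s+|w_*|^s\big]\le C
\end{equation}
for $z$ in any bounded subset of $\bbH$. In particular, these four variables are tight as $\eta\to0$.

The \emph{Cauchy projection} of a random variable $a\in\overline\bbH$ is $a^\flat=\Re a+\xi\Im a$, where $\xi$ is a standard Cauchy variable independent of everything else. If $f$ is bounded and continuous on $\overline\bbH$ and holomorphic in $\bbH$, the Poisson formula reads
\begin{equation}\label{e:poisson}
f(a)=\E_\xi\big[f(a^\flat)\big].
\end{equation}

\subsection{Mobility Edge on the Bethe Lattice}
For a fixed energy $E$, consider the following two conditions.
\begin{itemize}
\item[(L)] $Y(E+\iu\eta)\to0$ in probability as $\eta\to0$.
\item[(D)] There is $c\in(0,1)$ such that $\P(Y(E+\iu\eta)>c)\ge c$ for all sufficiently small $\eta>0$.
\end{itemize}
The next theorem is the version for $\bbT^+$ of the statement that \cite{LL26} takes from \cite{AL25}. We prove it in Sections~\ref{s:operator} and \ref{s:phases}.

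\begin{theorem}\label{t:tree}
Assume \eqref{e:param}, with $d$ sufficiently large in terms of $\L$. There is $\mathfrak M>0$ with $|\mathfrak M-\mathfrak E|<\L^{-1}$ such that \textup{(D)} holds whenever $|E|<\mathfrak M$ and \textup{(L)} holds whenever $|E|>\mathfrak M$.
\end{theorem}

\subsection{Resolvent Criteria for Localization and Delocalization}
The link to the finite graph is the following result, proved in Section~\ref{s:criteria}.

\begin{proposition}\label{p:criteria}
Let $d\ge5$, $t>0$, and $E\in\R$. Then \textup{(L)} implies localization at $E$ for $W_N$, and \textup{(D)} implies delocalization at $E$ for $W_N$.
\end{proposition}

\subsection{Proof of Main Result}
\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\mathfrak M$ from Theorem~\ref{t:tree} and apply Proposition~\ref{p:criteria} at each $E\ne\pm\mathfrak M$.
\end{proof}

\section{Localization and Delocalization Criteria}\label{s:criteria}
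In this section $d\ge5$ and $t>0$ are fixed, and constants do not depend on $\eta$ or $N$.

\subsection{Preliminary Lemmas}

\begin{lemma}\label{l:dos}
The measure $\E\mu$ has a bounded density, which is bounded away from zero on compact sets.
\end{lemma}

\begin{proof}
Averaging over $V_o$ in \eqref{e:rec} gives $\pi^{-1}\E\Im R(z)=\E\rho(w_*^\flat)$. This is at most $1$. For bounded $z$ it is also bounded away from zero, since $w_*^\flat$ is tight by \eqref{e:mom}. The claim follows by Stieltjes inversion.
\end{proof}

\begin{lemma}\label{l:limit}
For every compact interval $I$ of positive length, $Q_I\to\E[\mu(I)^2]/\E[\mu(I)]^2$ in probability as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\mu_j=\sum_ku_k(j)^2\delta_{\lambda_k}$ and $a_r=N^{-1}\sum_j\mu_j(I)^r$. Then $a_1=|\Lambda_I|/N$, and $Q_I=a_2/a_1^2$ when $a_1>0$. It suffices to show that $(\mu_1(I),\mu_2(I))$ converges in law to two independent copies of $\mu(I)$. Indeed, exchangeability then gives $\E a_r\to\E[\mu(I)^r]$ and $\operatorname{Var}a_r\to0$, and $\E\mu(I)>0$ by Lemma~\ref{l:dos}.

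On any $d$-regular graph with any real potential, we have for $\Im z>td$ that
\[
(-tA+V-z)^{-1}=\sum_{m\ge0}\big(t(V-z)^{-1}A\big)^m(V-z)^{-1}.
\]
The $m$th term has norm at most $(td)^m(\Im z)^{-m-1}$, and its diagonal entry at a vertex depends only on the ball of radius $m$ around that vertex. In the random regular graph, the number of cycles of any fixed length is tight \cite{Bol80}. By symmetry, the balls of any fixed radius around $1$ and $2$ are therefore disjoint trees with probability tending to one. Hence the Stieltjes transforms of $\mu_1$ and $\mu_2$ at the points $z_k=\iu(td+1+k^{-1})$, $k\ge1$, converge jointly in law to those of two independent copies $\mu,\mu'$.

The measures on $\R$ of mass at most one form a compact space in the vague topology. The map sending a measure to its Stieltjes transform at $(z_k)_{k\ge1}$ is continuous and injective, so it is a homeomorphism onto its image. Thus $(\mu_1,\mu_2)\to(\mu,\mu')$ in law. By Lemma~\ref{l:dos}, $\mu$ almost surely does not charge the endpoints of $I$, and the continuous mapping theorem completes the proof.
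\end{proof}

\begin{lemma}\label{l:negative}
If \textup{(D)} holds at $E$, then $\E[Y^{-1/d}]$ stays bounded as $\eta\to0$.
\end{lemma}

\begin{proof}
Put $s=1/d$, $Z=1/Y$, and $\|Z\|_r=(\E Z^r)^{1/r}$. Since $4s<1$, \eqref{e:mom} gives a constant $B\ge1$ with $\||w/t|^2\|_{2s}\le B$. We have $Z=|w|^2/\Im w\le|w|^2/\eta$, so $\|Z\|_s<\infty$ for each $\eta$. Moreover, by \eqref{e:rec}, $\Im w$ is at least $t^2$ times the geometric mean of the variables $Y^{(j)}$ at the children of the root. Thus
\[
Z\le|w/t|^2\prod_{j=1}^K\big(Z^{(j)}\big)^{1/K}.
\]
The Cauchy--Schwarz inequality, independence, and $K\ge4$ now yield the reverse H\"older inequality
\[
\|Z\|_r\le B\|Z\|_{2r/K}\le B\|Z\|_{r/2},\qquad 0<r\le s.
\]
Iterate this $n$ times and set $r=2^{-n}s$. By (D), the event $\{Z\ge1/c\}$ has probability at most $1-c$. Applying H\"older's inequality on this event, we get
\[
\|Z\|_s^r\le B^{nr}\,\E Z^r\le B^{nr}\Big(c^{-r}+(1-c)^{1-r/s}\|Z\|_s^r\Big).
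\]
As $n\to\infty$, the coefficient $B^{nr}(1-c)^{1-r/s}$ tends to $1-c$. Fix $n$ for which it is less than one, and absorb the last term into the left side.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition~\ref{p:criteria}]
Let $X=\mu(I(\eta))/\E\mu(I(\eta))$. Then $\E X=1$, and $Q_{I(\eta)}\to\E X^2$ in probability by Lemma~\ref{l:limit}. We must show that, as $\eta\to0$, $\E X^2$ diverges under (L) and stays bounded under (D). Since $\mu(I(\eta))\le2\eta\Im R(E+\iu\eta)$, Lemma~\ref{l:dos} gives $X\le C\Im R$.

Under (L), $\Im R=|R|^2(\eta+t^2\sum_{j\le d}Y^{(j)})$ tends to zero in probability, because $R$ is tight. Hence so does $X$. The inequality $1=\E X\le\frac12+(\E X^2)^{1/2}\,\P(X>\frac12)^{1/2}$ then forces $\E X^2\to\infty$.

Under (D), put $b=\Im w_*$, so that $b\ge t^2\prod_{j\le d}(Y^{(j)})^{1/d}$. Averaging first over $V_o$, we obtain
\[
\E(\Im R)^2\le\|\rho\|_\infty\,\E\int_\R\frac{b^2\,du}{(u^2+b^2)^2}\le\E[b^{-1}]\le t^{-2}\,\E[Y^{-1/d}]^d,
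\]
which is bounded by Lemma~\ref{l:negative}.
\end{proof}

\section{The Transfer Operator}\label{s:operator}
From now on we assume \eqref{e:param} and take $d$ large. In this section, constants depend only on $\L$, and $o(1)$ refers to $d\to\infty$, uniformly in $g$. Note that $Kt^2=o(1)$.

\subsection{Dependence on the Energy}
For $k\ge0$, let $\varphi_z(k)=\E e^{\iu kx}$. By \eqref{e:poisson}, this is the characteristic function of $x^\flat$.

\begin{lemma}\label{l:phi}
For all $z,z'\in\bbH$ and $k\ge0$,
\[
|\varphi_z(k)-1|\le2t^2k,\qquad|\varphi_z(k)-\varphi_{z'}(k)|\le2t^2k|z-z'|.
\]
\end{lemma}

\begin{proof}
Let $J_1$ be the Bessel function, and set
\[
b_k(l)=\sqrt{k/l}\,J_1\big(2\sqrt{kl}\big)=\sum_{m\ge0}\frac{(-1)^mk^{m+1}l^m}{m!\,(m+1)!}.
\]
The classical bound $|J_1(u)|\le|u|/2$ for real $u$ gives $|b_k|\le k$. Termwise integration shows that $1-e^{-\iu k/w}=\int_0^\infty b_k(l)e^{\iu lw}\,dl$ for $w\in\bbH$. Since $x=-t^2/w$, taking expectations and using \eqref{e:rec} yields
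\[
1-\varphi_z(k)=\int_0^\infty b_{t^2k}(l)\,e^{\iu lz-l^2/2}\varphi_z(l)^K\,dl.
\]
This implies the first bound, so $D=\sup_{k>0}|\varphi_z(k)-\varphi_{z'}(k)|/k$ is finite. Subtracting the equations for $z$ and $z'$ gives
\[
D\le t^2\int_0^\infty e^{-l^2/2}\big(l|z-z'|+KDl\big)\,dl=t^2|z-z'|+Kt^2D.
\]
The second bound follows because $Kt^2\le1/2$.
\end{proof}

Thus $\varphi_z$ extends to $z\in\overline\bbH$ with the same bounds, and the extension is a characteristic function by L\'evy's continuity theorem. For $z\in\overline\bbH$, let $\zeta_z$ be a real random variable with
\[
\E e^{\iu l\zeta_z}=e^{\iu lz-l^2/6}\varphi_z(l)^{K-1},\qquad l\ge0.
\]
Let $\rho_z$ be the density of $\zeta_z$ plus an independent centered Gaussian of variance $2/3$. It is continuous and strictly positive. For $z\in\bbH$, comparing characteristic functions shows that $\rho_z$ is the density of $\omega^\flat$, where
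\begin{equation}\label{e:omega}
\omega=z-V_o+\sum_{j=1}^{K-1}x^{(j)}.
\end{equation}

Let $p$ be the centered Gaussian density of variance $1/3$. Define operators on $L^2(\R)$ by
\[
\sP f=p*f,\qquad\sM_zf(a)=\E f(a+\zeta_z),\qquad\sU f(a)=|t/a|\,f(-t^2/a).
\]
All three are contractions, and are \emph{positive} in the sense that they preserve nonnegative functions. The operator $\sU$ is a unitary involution, hence self-adjoint. The operator $\sP$ is self-adjoint and satisfies $\|\sP f\|_\infty\le\|p\|_2\|f\|_2$. Set
\[
\sS_z=\sP\sM_z\sP,\qquad\sT=K\sP\sU\sP.
\]
Then $\sS_zf(a)=\int\rho_z(b-a)f(b)\,db$, and
\begin{equation}\label{e:regroup}
K^n(\sS_z\sU)^n\sS_z=\sP\sM_z(\sT\sM_z)^n\sP,\qquad n\ge0.
\end{equation}

For a scalar- or operator-valued function of $E\in\R$, let $\|\cdot\|_{\rm BL}$ be the sum of its supremum norm and its Lipschitz constant. This norm is submultiplicative. Let $\sM_E^0$ be defined like $\sM_E$, with $\varphi_E$ replaced by $1$. Both are Fourier multipliers, and the factor $e^{-l^2/6}$ absorbs all powers of $l$. Lemma~\ref{l:phi} therefore gives
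\begin{equation}\label{e:M}
\|\sM_z-\sM_{z'}\|\le C|z-z'|\quad(z,z'\in\overline\bbH),\qquad\|\sM-\sM^0\|_{\rm BL}\le CKt^2=o(1).
\end{equation}

\subsection{Rank-One Decomposition}
We write $f_1\otimes f_2$ for the operator with kernel $f_1(a)f_2(b)$.

\begin{lemma}\label{l:rankone}
We have $\sT=q\otimes q+\Delta$, where $q$ is a strictly positive function with $\|q-2\sqrt g\,p\|_2=o(1)$ and $\Delta$ is a positive operator with $\|\Delta\|=o(1)$.
\end{lemma}

\begin{proof}
Let $\delta=1/\ln d$. Split $\sT$ into three positive pieces $K\sP\one_{\mathcal I}\sU\sP$, where $\mathcal I$ is one of the sets
\[
\{|a|>\delta\},\qquad\{|a|<t^2/\delta\},\qquad\{t^2/\delta\le|a|\le\delta\}.
\]
The first piece has norm at most $K\|p\|_2(\int_{|a|>\delta}t^2a^{-2}\,da)^{1/2}\le CKt\delta^{-1/2}=o(1)$. The second is the adjoint of the first, since $a\mapsto-t^2/a$ exchanges the first two sets. The third equals
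\[
\int_{t^2/\delta\le|a|\le\delta}p(\cdot-a)\otimes p(\cdot+t^2/a)\,\frac{Kt\,da}{|a|}.
\]
The measure in this integral has total mass $\kappa=4Kt\ln(\delta/t)=4Kt\ln(d/g)=4g+o(1)$. Both translates of $p$ are by at most $\delta$, so both dominate $p_\delta=p(|\cdot|+\delta)$. These translates and $p_\delta$ all lie within $o(1)$ of $p$ in $L^2$. Hence the third piece is $\kappa\,p_\delta\otimes p_\delta$ plus a positive operator of norm $o(1)$. Take $q=\sqrt\kappa\,p_\delta$.
\end{proof}

For $z\in\overline\bbH$, define
\[
\sL_z=\sum_{j\ge0}\sM_z(\Delta\sM_z)^j,\qquad F(z)=\langle q,\sL_zq\rangle.
\]
Then $\|\sL_z\|\le2$, and $F$ is continuous on $\overline\bbH$ by \eqref{e:M}. Expand each $\sT$ as $q\otimes q+\Delta$, and group terms by the number of factors $q\otimes q$. For nonnegative $f\in L^2$, this gives
\begin{equation}\label{e:renewal}
\sum_{n\ge0}\sM_z(\sT\sM_z)^nf=\sL_zf+\Big(\sum_{k\ge0}F(z)^k\Big)\langle q,\sL_zf\rangle\,\sL_zq.
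\end{equation}
All terms are nonnegative, so the identity holds whether or not the sums converge.

\subsection{Location of the Edge}
\begin{lemma}\label{l:edge}
There is $\mathfrak M>0$ with $|\mathfrak M-\mathfrak E|<\L^{-1}$ such that $F>1$ on $[0,\mathfrak M)$ and $F<1$ on $(\mathfrak M,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{e:M} and $\|\Delta\|=o(1)$, the series defining $\sL$ gives $\|\sL-\sM^0\|_{\rm BL}=o(1)$. Also $\langle p,\sM_E^0p\rangle=\rho(E)$, since three variances equal to $1/3$ add up to $1$. Therefore
\begin{equation}\label{e:F}
\|F-4g\rho\|_{\rm BL}=o(1).
\end{equation}
The function $4g\rho$ decreases on $[0,\infty)$ and equals $1$ at $\mathfrak E$. By \eqref{e:param}, $\mathfrak E$ lies in a compact subset of $(0,\infty)$ depending only on $\L$. So there are $c>0$ and $0<\varepsilon<\min\{\L^{-1},\mathfrak E\}$, depending only on $\L$, such that $4g\rho'\le-c$ on $[\mathfrak E-\varepsilon,\mathfrak E+\varepsilon]$. For large $d$, \eqref{e:F} shows that $F$ is strictly decreasing on this interval, greater than $1$ on $[0,\mathfrak E-\varepsilon]$, and less than $1$ on $[\mathfrak E+\varepsilon,\infty)$.
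\end{proof}

\section{The Two Phases on the Bethe Lattice}\label{s:phases}
In this section $d$, $g$, and $E$ are fixed, and constants may depend on them. Let $v_0,v_1,\dots,v_n=o$ be the path from a vertex at depth $n$ in $\bbT^+$ to the root. Abbreviate $x_k=x_{v_k}$ and $w_k=w_{v_k}$. By \eqref{e:rec},
\begin{equation}\label{e:chain}
w_k=\omega_k+x_{k-1},\qquad x_k=-t^2/w_k,\qquad1\le k\le n,
\end{equation}
where the $\omega_k$ are i.i.d.\ copies of the variable \eqref{e:omega}, independent of $x_0$.

We also use the \emph{real chain}, which is \eqref{e:chain} with $x_0=a\in\R$ and with i.i.d.\ real $\omega_k$ of density $\rho_z$. Its law is denoted by $\P_a$. Under $\P_a$, the vector $(w_1,\dots,w_n)$ has density
\begin{equation}\label{e:density}
\rho_z(w_1-a)\prod_{k=2}^n\rho_z\big(w_k+t^2/w_{k-1}\big).
\end{equation}

\subsection{Localization}
\begin{proposition}\label{p:loc}
If $F(E)<1$, then \textup{(L)} holds at $E$.
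\end{proposition}

\begin{proof}
Recall that $\psi=(H-z)^{-1}\delta_o$ satisfies $|\psi(v_1)|=t^{n-1}/|w_1\cdots w_n|$, and that $v_1$ is one of $K^{n-1}$ vertices at depth $n-1$. Since $\Im w=|w|^2Y$ and $Y=\eta\|\psi\|_2^2\le\eta\|\psi\|_1^2$, we have
\begin{equation}\label{e:sum}
\E\bigg[\frac{\sqrt{\Im w}}{|w+\iu|}\bigg]\le\sqrt\eta\sum_{n\ge1}(Kt)^{n-1}\,\E|D_n|^{-1},\qquad D_n=w_1\cdots w_{n-1}(w_n+\iu).
\end{equation}

Let $\mathcal J$ be the tridiagonal matrix with off-diagonal entries $t$ and diagonal $\omega_1,\dots,\omega_n$, with $x_0$ added to the first diagonal entry and $\iu$ to the last. Gaussian elimination shows that $D_n=\det\mathcal J$, so $D_n$ is affine in each of $x_0,\omega_1,\dots,\omega_n$. It does not vanish when these variables lie in $\overline\bbH$. Indeed, if $\mathcal Jy=0$, then $0=\Im\langle y,\mathcal Jy\rangle\ge|y_n|^2$, and the rows of $\mathcal J$ give successively $y_{n-1}=\dots=y_1=0$.

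Hence $1/D_n$ is bounded and holomorphic on $\overline\bbH$ in each variable separately. By \eqref{e:poisson} and the triangle inequality, replacing the variables one at a time by their Cauchy projections can only increase $\E|D_n|^{-1}$. After these replacements we have the real chain, started from an independent point $x^\flat$.

Let $f(a)=|a+\iu|^{-1}$, which belongs to $L^2(\R)$. By \eqref{e:density} and \eqref{e:regroup},
\[
(Kt)^{n-1}\,\E_a|D_n|^{-1}=K^{n-1}(\sS_z\sU)^{n-1}\sS_zf(a)=\sP\sM_z(\sT\sM_z)^{n-1}\sP f(a).
\]
For small $\eta$ we have $F(z)\le1-c$, by continuity. Since $\sP$ maps $L^2$ to $L^\infty$, \eqref{e:renewal} bounds the sum of these terms over $n$, uniformly in $a$ and small $\eta$. The right side of \eqref{e:sum} is therefore at most $C\sqrt\eta$. As $w$ and $\Gamma$ are tight, it follows that $\Im w$ and $Y=|\Gamma|^2\Im w$ tend to zero in probability.
\end{proof}

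\subsection{Delocalization}
For the recursion \eqref{e:chain}, define the event
\[
\mathcal A_n=\Big\{\prod_{k=1}^n|t/w_k|>1,\ |x_n|<1\Big\}.
\]
With the convention that all $w_k$ are nonzero, this is an open condition on $(x_0,\omega_1,\dots,\omega_n)\in\C^{n+1}$.

\begin{lemma}\label{l:paths}
If $F(E)>1$, there is $n\ge1$ such that the real chain with $z=E$ satisfies $\P_a(\mathcal A_n)\ge2K^{-n}$ for all $a\in[-1,1]$.
\end{lemma}

\begin{proof}
Let $\beta=\min_{[-2,2]}\rho_E>0$. Consider the measure on $\R^n$ given by
\[
\beta K^n\,\one_{|w_1|<1}\,\one_{|t^2/w_n|<1}\prod_{k=2}^n\rho_E\big(w_k+t^2/w_{k-1}\big)\prod_{k=1}^n\frac{t\,dw_k}{|w_k|},
\]
and let $\sigma_n$ be its image under $s=\sum_k\ln|t/w_k|$. The substitution $w_k\mapsto t^2/w_{n+1-k}$ preserves this measure and reverses the sign of $s$. Thus $\sigma_n$ is symmetric, and it has no atoms. Since $\rho_E(a+b)\ge\beta$ for $|a|,|b|\le1$, the definition and \eqref{e:density} give
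\begin{equation}\label{e:super}
\sigma_{n+m}\ge\sigma_n*\sigma_m,\qquad K^n\P_a(\mathcal A_n)\ge\int_{(0,\infty)}e^{-s}\,\sigma_n(ds)\quad(|a|\le1).
\end{equation}

Put $\chi=\one_{(-1,1)}$ and $h=\sP\sU\chi>0$. By \eqref{e:regroup}, for $n\ge2$,
\[
\sigma_n(\R)=\beta K^n\big\langle\chi,\sU(\sS_E\sU)^{n-1}\chi\big\rangle=\beta K^2\big\langle h,\sM_E(\sT\sM_E)^{n-2}h\big\rangle.
\]
The identity \eqref{e:renewal} remains valid if $\sM_E$ is replaced by $\theta\sM_E$ throughout. For $\theta<1$ close to $1$, the corresponding value of $F$ still exceeds $1$, so $\sum_{n\ge2}\theta^n\sigma_n(\R)=\infty$. Hence there are $m$ and $b$ with $\lambda=\sigma_m([-b,b])>1$.

By \eqref{e:super}, $\sigma_{mr}$ dominates $\lambda^r$ times the law of a sum of $r$ i.i.d.\ bounded, symmetric, nondegenerate variables. For large $r$, the central limit theorem places this sum in $(0,\sqrt r)$ with probability at least some $c>0$. Therefore $K^{mr}\P_a(\mathcal A_{mr})\ge c\lambda^re^{-\sqrt r}$, which tends to infinity with $r$.
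\end{proof}

\begin{proposition}\label{p:deloc}
If $F(E)>1$, then \textup{(D)} holds at $E$.
\end{proposition}

\begin{proof}
Otherwise, $Y\to0$ in probability along some sequence $\eta\to0$, to which we restrict. Take $n$ from Lemma~\ref{l:paths} and set $\alpha=K^{-2n}$. Conditioning on all potentials except $V_o$ shows that $\Im x$ has no atoms and that $\P(|x|<1)=\P(|w|>t^2)\ge1-t^2>\alpha$. We can therefore choose $y=y(\eta)>0$ so that the events
\[
\mathcal E_v=\{|x_v|<1,\ \Im x_v>y\}
\]
have probability exactly $\alpha$. For $v$ at depth $n$, let $\mathcal A(v)$ be the event $\mathcal A_n$ for the path starting at $v_0=v$. By \eqref{e:chain}, $\Im x_k\ge|t/w_k|^2\Im x_{k-1}$, and so $\mathcal E_v\cap\mathcal A(v)\subset\mathcal E_o$. The $K^n$ events $\mathcal E_v$ at depth $n$ are independent. The Bonferroni inequality thus gives
\[
\alpha\ge K^n\alpha\,\P\big(\mathcal A(v)\mid\mathcal E_v\big)-\tfrac12K^{2n}\alpha^2,
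\qquad\text{that is,}\qquad
\P\big(\mathcal A(v)\mid\mathcal E_v\big)\le\tfrac32K^{-n}.
\]

Now condition on $\mathcal E_v$ and let $\eta\to0$. Since $\alpha$ is fixed, $\Im x_0$ still tends to zero in probability. Along a subsequence, $x_0$ therefore converges in law to a variable in $[-1,1]$. The $\omega_k$ are unaffected by the conditioning and remain independent of $x_0$. Because $\Im\omega\to0$ in probability, so does $\omega-\omega^\flat$, and Lemma~\ref{l:phi} shows that the law of $\omega$ converges to the one with density $\rho_E$. The limit is thus the real chain with $z=E$, started from an independent point of $[-1,1]$. As $\mathcal A_n$ is open, the portmanteau theorem and Lemma~\ref{l:paths} give $\liminf\P(\mathcal A(v)\mid\mathcal E_v)\ge2K^{-n}$ along the subsequence. This is a contradiction.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{t:tree}]
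For $E\ge0$, combine Lemma~\ref{l:edge} with Propositions~\ref{p:loc} and \ref{p:deloc}. Changing signs on alternate levels of $\bbT^+$ conjugates $-H$ to $-tA-V$, which has the law of $H$. Hence $Y(-E+\iu\eta)$ and $Y(E+\iu\eta)$ have the same law, and the case $E<0$ follows.
\end{proof}

\begin{thebibliography}{AAT73}
\small
\bibitem[AAT73]{AAT73} R. Abou-Chacra, P. W. Anderson, and D. J. Thouless. A selfconsistent theory of localization. \emph{J. Phys. C} 6 (1973), 1734--1752.
\bibitem[AK92]{AK92} V. Acosta and A. Klein. Analyticity of the density of states in the Anderson model on the Bethe lattice. \emph{J. Stat. Phys.} 69 (1992), 277--305.
\bibitem[AL25]{AL25} A. Aggarwal and P. Lopatto. Mobility edge for the Anderson model on the Bethe lattice. arXiv:2503.08949.
\bibitem[AM93]{AM93} M. Aizenman and S. Molchanov. Localization at large disorder and at extreme energies: an elementary derivation. \emph{Comm. Math. Phys.} 157 (1993), 245--278.
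\bibitem[And58]{And58} P. W. Anderson. Absence of diffusion in certain random lattices. \emph{Phys. Rev.} 109 (1958), 1492--1505.
\bibitem[AW12]{AW12} M. Aizenman and S. Warzel. Absolutely continuous spectrum implies ballistic transport for quantum particles in a random potential on tree graphs. \emph{J. Math. Phys.} 53 (2012), 095205.
\bibitem[AW13]{AW13} M. Aizenman and S. Warzel. Resonant delocalization for random Schr\"odinger operators on tree graphs. \emph{J. Eur. Math. Soc.} 15 (2013), 1167--1222.
\bibitem[Bap14]{Bap14} V. Bapst. The large connectivity limit of the Anderson model on tree graphs. \emph{J. Math. Phys.} 55 (2014), 092101.
\bibitem[BG13]{BG13} C. Bordenave and A. Guionnet. Localization and delocalization of eigenvectors for heavy-tailed random matrices. \emph{Probab. Theory Related Fields} 157 (2013), 885--953.
\bibitem[Big77]{Big77} J. D. Biggins. Chernoff's theorem in the branching random walk. \emph{J. Appl. Probab.} 14 (1977), 630--636.
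\bibitem[BL10]{BL10} C. Bordenave and M. Lelarge. Resolvent of large random graphs. \emph{Random Structures Algorithms} 37 (2010), 332--352.
\bibitem[Bol80]{Bol80} B. Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.} 1 (1980), 311--316.
\bibitem[DS25]{DS25} R. Drogin and C. K. Smart. The regular tree Anderson model at low disorder. arXiv:2511.10564.
\bibitem[JL26]{JL26} V. Jak\v{s}i\'c and Y. Last. Extended states on the Bethe lattice revisited. arXiv:2610.11611.
\bibitem[Kle98]{Kle98} A. Klein. Extended states in the Anderson model on the Bethe lattice. \emph{Adv. Math.} 133 (1998), 163--184.
\bibitem[LL26]{LL26} S. Liu and P. Lopatto. Mobility edge for the Anderson model on random regular graphs. arXiv:2603.14230.
\bibitem[MD94]{MD94} J. D. Miller and B. Derrida. Weak-disorder expansion for the Anderson model on a tree. \emph{J. Stat. Phys.} 75 (1994), 357--388.
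\bibitem[MF91]{MF91} A. D. Mirlin and Y. V. Fyodorov. Localization transition in the Anderson model on the Bethe lattice: spontaneous symmetry breaking and correlation functions. \emph{Nuclear Phys. B} 366 (1991), 507--532.
\bibitem[Num84]{Num84} E. Nummelin. \emph{General Irreducible Markov Chains and Non-Negative Operators}. Cambridge University Press, 1984.
\end{thebibliography}

\end{document}
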